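\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathbb{C}l}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ext}{\mathsf{e}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Exact factorization along Riemannian immersions]{Riemannian immersions and the unbounded Kasparov product: exact factorization of the Dirac operator}
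\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Riemannian immersion $\imath:X\to Y$ of a closed spin$^c$ manifold in a spin$^c$ manifold, of any codimension, we construct an unbounded representative of the shriek class, with a connection, whose product with $D_Y$ is unitarily equivalent to the product of an index cycle with $D_X$ and contains $D_X$ itself as a direct summand. No error term, limit or curvature hypothesis is involved. The summand can be concentrated arbitrarily close to $\imath$, and the continuous maps along which this can be done are precisely the $1$-Lipschitz maps. If the whole cycle has to be supported near the graph of $\imath$, the summand still splits off up to a bounded operator of arbitrarily small norm. We remove this operator when $Y$ is Euclidean, and prove that in general it cannot be removed.
\end{abstract}

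\maketitle

\section{Introduction}

A $K$-oriented map $f:X\to Y$ has a shriek class $f_!\in KK(C(X),C_0(Y))$, and Connes and Skandalis \cite{CS} showed that these classes compose under the Kasparov product. For spin$^c$ manifolds, composing $f$ with the map from $Y$ to a point gives
\begin{equation}\label{eq:CS}
[X]=f_!\otimes_{C_0(Y)}[Y].
\end{equation}
The two fundamental classes are represented by Dirac operators, which determine the metrics, whereas \eqref{eq:CS} only sees homotopy classes. One would therefore like an identity between operators. This calls for an unbounded cycle $(\E,S)$ in the sense of \cite{BJ} that represents $f_!$, and for a connection $\nabla$ with which to form the product $S\times_\nabla D_Y=S\otimes1+1\otimes_\nabla D_Y$ of \cite{KL,Mes}.

For a Riemannian submersion, Kaad and van Suijlekom \cite{KS} obtained $D_X$ as such a product, up to a bounded curvature term; see \cite{vdD} for open manifolds. Immersions were first treated by van Suijlekom and Verhoeven \cite{SV1}. For $\mathbb S^n\subset\R^{n+1}$ they found the product
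\begin{equation}\label{eq:sphere}
D_{\mathbb S^n}\otimes\frac1{1+s}+\gamma\otimes T,
\end{equation}
where $s$ is the normal coordinate, $\gamma$ is the grading, and $T$ is an \emph{index cycle} representing the unit in $KK$-theory. Their main theorem says that \eqref{eq:sphere} represents both $\imath_!\otimes[\R^{n+1}]$ and $[\mathbb S^n]\otimes[T]$. In \cite{SV2} they extended this to Riemannian embeddings of codimension one, and recovered $D_X$ as the constant term of an expansion in the width of the tubular neighbourhood. At positive width an error of first order remains in general, visible in \eqref{eq:sphere} as the factor $(1+s)^{-1}$. More recently, Deeley, Goffeng and Mesland \cite{DGM} have given unbounded representatives of $f_!$ for all $K$-oriented smooth maps. These are built without connections and are studied up to bordism.

In this article we obtain an identity between operators for every Riemannian immersion $\imath:X\to Y$ of a closed manifold. We construct a representative $(\E,S,\nabla)$ of $\imath_!$ and an index cycle $T$ over $X$ such that
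\begin{equation}\label{eq:main}
S\times_\nabla D_Y\;\cong\;T\times_\nabla D_X\;\cong\;D_X\oplus D'.
\end{equation}
Both equivalences are unitary and $C(X)$-linear. The summand $D_X$ comes from the kernel of $T$, and $D'$ from its invertible part. On the summand $D_X$, a function $h$ on $Y$ acts as $h\circ\imath$ up to $\eps\|[D_Y,h]\|$, with $\eps>0$ arbitrary. Our main result, Theorem \ref{thm:exact}, states that such factorizations exist along a continuous map if and only if it is $1$-Lipschitz.

These cycles live over an arbitrarily small neighbourhood of $\imath(X)$. One may ask for more, namely that their support in $X\times Y$ be close to the graph of $\imath$. Theorem \ref{thm:local} achieves this, keeping the first equivalence in \eqref{eq:main} and perturbing the second by a bounded operator of arbitrarily small norm. For $Y=\R^m$, and in particular for the spheres, no perturbation is needed. Theorem \ref{thm:nogo} shows that it is needed, for any choice of cycle, when $2\le\dim X<\dim Y$ and $X$ is minimal in a negatively curved $Y$. Unlike in \cite{SV1,SV2}, our $S$ is a family of differential operators and our $T$ varies over $X$.

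We start by giving a domain in $X\times Y$ a metric for which both projections are Riemannian submersions. After a modification of Bismut's connections \cite{Bis}, a single Dirac-type operator becomes a tensor sum over both bases, without the curvature term of \cite{KS}. Over $X$ its vertical part is a bounded perturbation of Witten's deformed de Rham operator \cite{Wit}. Next we show that $D_X$ splits off when the ground state density solves a continuity equation whose velocity is a strict contraction. The difficulty is that $d\imath$ has norm one. Smoothing by the heat kernel does not help in general, since the heat semigroup contracts gradients only when the Ricci curvature is non-negative \cite{vRS,Kuw}. We solve the equation on every manifold by adding to a bump function a small tail that decays like $r^{3/2-\dim Y}$. Finally we remove the unwanted kernel of the vertical operator and prove the three theorems.

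\section{The geometry of a pair of Riemannian submersions}

Throughout, $X$ and $Y$ are connected Riemannian spin$^c$ manifolds of dimensions $n$ and $m\geq1$. We assume that $X$ is closed and, so that $D_Y$ is self-adjoint, that $Y$ is complete. The graded spinor bundles $\Sigma_X,\Sigma_Y$ carry fixed Clifford connections. Clifford multiplication is self-adjoint, so $D_X=i\sum c(e_k)\nabla_{e_k}$. Tensor products are graded. Our notation is that of even $n$ and $m$; Appendix \ref{app} explains how to read it in the other cases.

\subsection{Riemannian geometry of domains in \texorpdfstring{$X\times Y$}{X x Y}}

Let $\bar Z\subset X\times Y$ be a compact domain with smooth, possibly empty, boundary and with interior $Z$. Write $p,q$ for the projections to $X,Y$, and assume that $p$ is a submersion on $\partial\bar Z$. Let $A$ be a smooth section of $\Hom(TX,TY)$ over $\bar Z$ with operator norm $\|A\|<1$. Then
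\[
|(\alpha,\beta)|^2=|\alpha|^2+2\langle\alpha,A^*\beta\rangle+|\beta|^2,\qquad(\alpha,\beta)\in T^*X\oplus T^*Y,
\]
defines a metric on $\bar Z$ for which both $p$ and $q$ are Riemannian submersions. The vertical bundles are $\V_p=TY$ and $\V_q=TX$. The horizontal bundles $\cH_p,\cH_q$ consist of the lifts
\[
\xi^p=(\xi,A\xi),\qquad \eta^q=(A^*\eta,\eta)\qquad(\xi\in TX,\ \eta\in TY).
\]
The orthogonal projection onto $\V_p$ is $(\xi,\eta)\mapsto\eta-A\xi$, and the metric on $\V_p$ is $\langle(1-AA^*)^{-1}\cdot,\cdot\rangle_Y$.

For $\pi\in\{p,q\}$ let $\nabla^\pi_0$ be the metric connection on $\cH_\pi\oplus\V_\pi$ used in \cite{Bis,KS}. On $\cH_\pi$ it is pulled back from the base, and on $\V_\pi$ it is the projected Levi-Civita connection of $Z$. For any metric connection $\nabla$ on $TZ$ put
\[
\tor(\nabla)=\sum_{k,l}e_k\wedge e_l\wedge\operatorname{Tor}^\nabla(e_k,e_l)\in\Lambda^3TZ,
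\]
where $(e_k)$ is an orthonormal frame. Below, $(\xi_j)$ and $(\eta_a)$ are orthonormal frames of $X$ and $Y$, and $\nabla A$ is taken with their Levi-Civita connections.

\begin{lemma}\label{lem:torsion}
There are $\mathfrak{so}(\V_\pi)$-valued one-forms $B^\pi$ such that $\nabla^\pi=\nabla^\pi_0+B^\pi$ satisfy $\tor(\nabla^p)=\tor(\nabla^q)$. They depend smoothly on $A$ and vanish for $A=0$. The restriction of $\langle B^p_{\,\cdot}\,\cdot,\cdot\rangle$ to $\V_p$ is totally antisymmetric, and is dual to a universal multiple of
\begin{equation}\label{eq:tau}
\tau=\sum_{a,j}\eta_a\wedge A\xi_j\wedge(\nabla_{U_a}A)\xi_j,\qquad U_a=\big(2A^*\eta_a,\,(1+AA^*)\eta_a\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $TZ=\V_p\oplus\V_q$, we have $\Lambda^3TZ=(TZ\wedge\Lambda^2\V_p)\oplus(TZ\wedge\Lambda^2\V_q)$. Decompose $\tor(\nabla^q_0)-\tor(\nabla^p_0)=\Theta_p+\Theta_q$ accordingly. Adding $B$ to a connection adds $2\sum e_k\wedge e_l\wedge B_{e_k}e_l$ to $\tor$, and this expression maps $(\cH_\pi^*\otimes\mathfrak{so}(\V_\pi))\oplus\Lambda^3\V_\pi^*$ isomorphically onto $TZ\wedge\Lambda^2\V_\pi$. Let $B^p$ and $B^q$ be the preimages of $\Theta_p$ and $-\Theta_q$.

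It remains to compute the vertical projection of $\Theta_p$. The torsion of $\nabla^\pi_0$ vanishes on two vertical vectors. On a mixed pair it is the shape operator of the fibre, which is symmetric and does not contribute to $\tor$. On two horizontal lifts it is minus the vertical part of their bracket. Hence
\[
\tor(\nabla^p_0)=-2\sum_{i,j}\xi_i^p\wedge\xi_j^p\wedge(\nabla_{\xi_i^p}A)\xi_j,\qquad
\tor(\nabla^q_0)=-2\sum_{a,b}\eta_a^q\wedge\eta_b^q\wedge(\nabla_{\eta_a^q}A)^*\eta_b,
\]
and so
\[
\Theta_p=-2\sum_{a,b}\eta_a\wedge\eta_b\wedge(\nabla_{\eta_a^q}A)^*\eta_b+2\sum_{i,j}(\xi_i^p\wedge\xi_j^p-\xi_i\wedge\xi_j)\wedge(\nabla_{\xi_i^p}A)\xi_j .
\]
The projection onto $\V_p$ kills $\xi^p$ and sends $\xi$ to $-A\xi$. It therefore sends $\Theta_p$ to
\[
-2\sum_{a,j}\eta_a\wedge A\xi_j\wedge(\nabla_{\eta_a^q}A)\xi_j-2\sum_{i,j}A\xi_i\wedge A\xi_j\wedge(\nabla_{\xi_i^p}A)\xi_j .
\]
This is $-2\tau$, because $U_a=\eta_a^q+(A^*\eta_a)^p$.
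\end{proof}

\subsection{The two vertical cycles}

Let $\Lambda$ be the complexified exterior algebra of $\V_p\cong\V_p^*$, and let $\ext(U)$ be exterior multiplication by $U\in\V_p$. On $\cS=\Lambda\otimes p^*\Sigma_X$ put
\[
c(U)=-i(\ext(U)-\ext(U)^*),\qquad c(\xi^p)=1\otimes c(\xi),\qquad \hat c(U)=\ext(U)+\ext(U)^*.
\]
Then $c$ is a Clifford action of $TZ$ that anticommutes with $\hat c$. The connections $\nabla^p|_{\V_p}$ and $\nabla^{\Sigma_X}$ give a metric connection $\nabla^{\cS,p}$, which is a Clifford connection for $\nabla^p$. A metric Clifford connection for $\nabla^q$ is
\begin{equation}\label{eq:twoconn}
\nabla^{\cS,q}=\nabla^{\cS,p}+\tfrac14\sum_{k,l}\langle(\nabla^q-\nabla^p)e_k,e_l\rangle\,c(e_l)c(e_k).
\end{equation}
As in \cite{KS}, let $TY\cong\cH_q$ act on $\cS$ and set $\cS_q=\Hom_{\Cl(TY)}(q^*\Sigma_Y,\cS)$, the bundle of maps that graded commute with $\Cl(TY)$. Also set $\cS_p=\Lambda$. Then
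\[
\cS=\cS_p\otimes p^*\Sigma_X=\cS_q\otimes q^*\Sigma_Y,
\]
and $\nabla^{\cS,\pi}$ is the tensor product of a metric connection on $\cS_\pi$ with the spinor connection of the base. Endomorphisms of $\cS$ that graded commute with $c(\cH_\pi)$ act on $\cS_\pi$.

We complete $\Gamma_c^\infty(Z,\cS_\pi)$ in the inner product given by integration over the fibres of $\pi$. For $\pi=p$ this gives a Hilbert $C(X)$-module $\F$, and for $\pi=q$ a Hilbert $C_0(Y)$-module $\E$. On both, $C(X)$ acts from the left through $p$. They carry the metric connections
\[
\nabla^\F_\xi=\nabla^{\cS_p}_{\xi^p}+\tfrac12\dv_p\xi^p,\qquad\nabla^\E_\eta=\nabla^{\cS_q}_{\eta^q}+\tfrac12\dv_q\eta^q,
\]
where $\dv_\pi$ is the logarithmic Lie derivative of the fibre volume.

The formal adjoint of $i\sum c(e_k)\nabla^{\cS,p}_{e_k}$ differs from it by a term $ic(\zeta)$, with $\zeta$ a real vector field. Let $P$ be the symmetric part of this operator. Likewise, let $P_\pi$ be the fibrewise symmetric part of $i\sum c(e_k)\nabla^{\cS,\pi}_{e_k}$, where now $(e_k)$ is a frame of $\V_\pi$.

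Fix a boundary defining function $b$ on $\bar Z$ (with $b=1$ if there is no boundary), and write $d_\V$ for the differential along the fibres of $p$.

\begin{definition}
A \emph{weight of order $N$} is a function $\rho=b^N\rho'$, with $\rho'$ smooth and positive on $\bar Z$, such that $\int\rho(x,y)\,dy=1$ for all $x$. Here $dy$ is the volume of $Y$. The datum $(Z,A,\rho)$ is \emph{admissible} if $N|d_\V b|\ge8|db|$ on $\partial\bar Z$, in the metrics defined by $sA$ for all $s\in[0,1]$.
\end{definition}

For given $Z$ and $A$, admissibility holds as soon as $N$ is large. Define $\varphi$ by $e^{-2\varphi}\operatorname{vol}_{\V_p}=\rho\,dy$, put $W=\hat c(d_\V\varphi)$, and consider on compactly supported smooth sections the operators
\[
T=P_p+W\ \text{ in }\F,\qquad S=P_q+W\ \text{ in }\E,\qquad D=P+W\ \text{ in }L^2(Z,\cS).
\]

\begin{proposition}\label{prop:cycles}
For an admissible datum the closures of $T$, $S$ and $D$ are self-adjoint and regular, have compact resolvent, and define unbounded Kasparov cycles for $C(X)$.
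\end{proposition}

\begin{proof}
The operators are odd and have bounded commutators with $C^\infty(X)$. Since $\varphi+\frac N2\log b$ is smooth on $\bar Z$,
\[
W^2=\frac{N^2|d_\V b|^2}{4b^2}+O(b^{-1}),\qquad\nabla W=\frac N{2b^2}\,db\otimes\hat c(d_\V b)+O(b^{-1}).
\]
The two connections in \eqref{eq:twoconn} give the same $\nabla W$. By admissibility, $|W|\geq3|db|/b$ near the boundary, and for every orthonormal set $(e_k)$ we have pointwise
\begin{equation}\label{eq:domination}
\Big\|\sum_k c(e_k)\nabla_{e_k}W\Big\|\le\tfrac14W^2+O(b^{-1})\le\tfrac13W^2+C .
\end{equation}
Let $R=P_R+W$ be one of the three operators. As $W$ anticommutes with $c$, the anticommutator $\{P_R,W\}$ is bounded by \eqref{eq:domination}. Hence
\begin{equation}\label{eq:basic}
\|R\psi\|^2\ge\|P_R\psi\|^2+\tfrac23\|W\psi\|^2-C\|\psi\|^2
\end{equation}
for compactly supported $\psi$. For $S$ and $T$ this holds on each fibre, with a uniform constant. The coefficients of $P_R$ are smooth on $\bar Z$, so by G\r{a}rding's inequality $\|P_R\psi\|+\|\psi\|$ controls the (fibrewise) $H^1$-norm of $\psi$, again uniformly.

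Suppose that $\psi\in L^2$ solves $R\psi=\pm i\psi$ on a fibre, or on $Z$ if $R=D$. Then $\psi$ is smooth. Applying \eqref{eq:basic} to $\chi\psi$, with $\chi=\min(1,(b-\delta')_+/\delta)$, gives
\[
\tfrac23\|\chi W\psi\|^2\le C\|\psi\|^2+2\big\||d\chi|\psi\big\|^2 .
\]
Let $\delta'\to0$. For small $\delta$, the part of the left side over $\{b<\delta\}$ absorbs the last term. Thus $\int_{b\ge\delta}|W\psi|^2$ is bounded independently of $\delta$, and $\psi/b\in L^2$. Taking now $\delta'=\delta\to0$, we find that $\chi\psi\to\psi$ in graph norm. By symmetry $\psi=0$. So the ranges of $R\pm i$ are dense in every fibre, and by a partition of unity on the base they are dense in the module. This gives self-adjointness and regularity.

By \eqref{eq:basic}, $(R+i)^{-1}$ is a norm limit of operators $\chi(R+i)^{-1}$ with $\chi\in C_c^\infty(Z)$. To see that these are compact we may assume that $\chi$ is supported in a submersion chart, whose fibre we embed in a torus. The uniform $H^1$-bound shows that $\chi(R+i)^{-1}$ is the norm limit of its truncations to finitely many Fourier modes, and these are compact.
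\end{proof}

From now on $T$, $S$ and $D$ denote the closures. The proof also applies with an additional parameter in $[0,1]$. So a smooth path of admissible data with fixed $Z$ and $N$ gives homotopies of cycles.

\subsection{Index cycles}

\begin{definition}
An \emph{index cycle} over $X$ is an unbounded Kasparov $C(X)$-$C(X)$ cycle $(\F,T)$ whose left and right actions agree, together with an even $v\in\F$ such that $\langle v,v\rangle=1$, $Tv=0$, and $T$ is invertible on $v^\perp$. Its \emph{gap} is $\|(T|_{v^\perp})^{-1}\|^{-1}$.
\end{definition}

An index cycle represents the unit of $KK(C(X),C(X))$. For an admissible datum our candidate is the $0$-form $v=e^{-\varphi}$. It has unit length, and the cut-off functions above show that $v\in\dom T$. On each fibre of $p$,
\begin{equation}\label{eq:witten}
T=d_\varphi+d_\varphi^*+Q,\qquad d_\varphi=e^{-\varphi}d_\V e^{\varphi},\qquad Q=i\sum_{j,k,l}\langle B^p_{e_j}e_k,e_l\rangle\,c(e_j)\ext(e_l)\ext(e_k)^*.
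\end{equation}
Indeed, the total antisymmetry in Lemma \ref{lem:torsion} makes $Q$ self-adjoint, so taking the symmetric part adds nothing. We have $\|Q\|\le C_m\sup|\tau|$, and $Q$ vanishes on $0$-forms. In particular $Tv=0$.

\begin{lemma}\label{lem:gap}
Let $(Z,A,\rho)$ be admissible, and suppose that each fibre of $p$ is identified with the ball $\{|u|<1\}\subset\R^m$ in such a way that
\begin{enumerate}
\item $\rho\,dy$ lies within a factor $L$ of a constant multiple of $(1-|u|^2)^Ndu$;
\item the fibre metric lies within a factor $L$ of a constant metric $g_0\le\sigma^{-2}|du|^2$.
\end{enumerate}
Then the kernel of $T-Q$ is spanned by $v$, and $|T-Q|\ge c\,\sigma\sqrt N$ on $v^\perp$, with $c=c(m,L)>0$. If $c\,\sigma\sqrt N>\|Q\|$, then $T$ is an index cycle with gap at least $c\,\sigma\sqrt N-\|Q\|$.
\end{lemma}

\begin{proof}
By essential self-adjointness, $T-Q$ is unitarily equivalent to the operator $d+d^*$ of the Hilbert complex \cite{BL} obtained by closing $d$ on compactly supported forms in $L^2(\rho\,dy)$. Passing to equivalent norms preserves the cohomology, and changes the least non-zero singular value of $d$ by a bounded factor. So we may assume that the metric is $g_0$ and that $\varphi=-\frac N2\log(1-|u|^2)$ up to a constant. Proposition \ref{prop:cycles} applies to this model, with $X$ a point, since $N\geq8$. In $g_0$-orthonormal coordinates,
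\[
(d_\varphi+d_\varphi^*)^2=\sum_k(\partial_k+\varphi_k)^*(\partial_k+\varphi_k)+2\sum_{k,l}\varphi_{kl}\,\ext(e_k)\ext(e_l)^*.
\]
The Hessian of $\varphi$ is at least $N|du|^2\ge N\sigma^2g_0$, so this operator is at least $2N\sigma^2$ in positive degrees. In degree zero its kernel is $\C e^{-\varphi}$, and each non-zero eigenvalue also occurs in degree one. The last assertion holds because $Q$ preserves $v^\perp$.
\end{proof}

\subsection{Comparison with the bounded shriek class}

We use Kucerovsky's criterion \cite[Theorem 13]{Kuc} in the following form. An unbounded cycle $R$ on $\E_1\otimes\E_2$ represents the Kasparov product of $(\E_1,R_1)$ and $(\E_2,R_2)$ if
\begin{itemize}
\item[(K1)] for homogeneous $e$ in a dense subspace of $\E_1$, the map $\psi\mapsto R(e\otimes\psi)-(-1)^{\deg e}e\otimes R_2\psi$ is defined and bounded on $\dom R_2$;
\item[(K2)] $\dom R\subset\dom(R_1\otimes1)$;
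\item[(K3)] $\langle(R_1\otimes1)\psi,R\psi\rangle+\langle R\psi,(R_1\otimes1)\psi\rangle\ge-C\langle\psi,\psi\rangle$ on $\dom R$.
\end{itemize}
Write $\boxtimes$ for the exterior product, and $\beta\in KK(\C,C_0(Y))$ for the Bott class of a point, so that $\beta\otimes[Y]=1$. The \emph{tube} of radius $\ell$ around a smooth map $f:X\to Y$ is $Z=\{r<\ell\}$, where $r(x,y)=d(f(x),y)$ and $\ell$ is less than the injectivity radius along $f(X)$. On a tube we always take $b=1-r^2/\ell^2$ and $\rho=\rho'(x)b^N$.

\begin{proposition}\label{prop:class}
Let $(Z,A,\rho)$ be admissible.
\begin{enumerate}
\item If $Z$ is a tube around $f$, then $[S]=f_!$ and $[T]=1$.
\item If $\bar Z=X\times M$, there is an integer $\nu$ with $[S]=\nu\,[X]\boxtimes\beta$ and $[T]=\nu\cdot1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The path $sA$ reduces us to $A=0$. Then the metric is the product metric and $Q=0$. Put $\Sigma'=\Hom_{\Cl(TY)}(\Sigma_Y,\Lambda)$. The operator $S-W$ is $D_X$ with coefficients in $\Sigma'$, and $T-W$ is $D_Y$ with coefficients in $\Sigma'$. The pair $(C_0(Z,\Sigma'),W)$ defines a class in $K(Z)$, and hence a class $[W]\in KK(C(X),C_0(X\times Y))$. We have
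\[
[S]=[W]\otimes([X]\boxtimes1),\qquad[T]=[W]\otimes(1\boxtimes[Y]).
\]
Indeed, (K1) is the Leibniz rule, (K2) follows from \eqref{eq:basic}, and (K3) from \eqref{eq:domination}.

In case (1), Lemma \ref{lem:gap} gives $[T]=1$. The product with $1\boxtimes[Y]$ inverts the Thom isomorphism $K(X)\to K(Z)$. So $[W]$ is the Thom class, that is, the shriek class of the graph embedding $(\mathrm{id},f)$. Since $[X]\boxtimes1$ is the shriek class of the projection to $Y$, functoriality \cite{CS} gives $[S]=f_!$.

In case (2), deform $\rho$ linearly to a weight that is independent of $x$ and for which $\varphi$ is a Morse function. Then $[W]=1\boxtimes w$, where $w\in K(Y)$ is supported at the finitely many critical points. As $Y$ is connected, $w=\nu\beta$ for some integer $\nu$.
\end{proof}

\section{Kasparov products with the two Dirac operators}

\subsection{Computation of the products}

For a cycle with metric connection we write $S\times_\nabla D_Y$ for the closure of $S\otimes1+1\otimes_\nabla D_Y$, defined on the algebraic tensor product of the smooth submodule with $\Gamma^\infty_c(\Sigma_Y)$. Since $p$ and $q$ are Riemannian submersions, Fubini's theorem gives $C(X)$-linear unitaries
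\[
\E\otimes_{C_0(Y)}L^2(\Sigma_Y)\cong L^2(Z,\cS)\cong\F\otimes_{C(X)}L^2(\Sigma_X).
\]
They identify both algebraic tensor products with $\Gamma_c^\infty(Z,\cS)$.

\begin{proposition}\label{prop:product}
For an admissible datum, $S\times_\nabla D_Y=D=T\times_\nabla D_X$ under these unitaries. Conditions \textup{(K1)--(K3)} hold for both products.
\end{proposition}

\begin{proof}
The tensor sum over the base of $\pi$ is symmetric, and by its definition it has the form
\[
i\sum c(e_k)\nabla^{\cS,\pi}_{e_k}+ic(\zeta)+W
\]
with $\zeta$ a real vector field. As $ic(\zeta)$ is skew-adjoint, the tensor sum equals $W$ plus the symmetric part of $i\sum c(e_k)\nabla^{\cS,\pi}_{e_k}$. By \eqref{eq:twoconn}, the latter operators for $\pi=p$ and $\pi=q$ differ by terms of Clifford degree three and one. The first is a multiple of $c(\tor(\nabla^q)-\tor(\nabla^p))$, which vanishes by Lemma \ref{lem:torsion}. The second is again of the form $ic(\zeta)$. So the symmetric parts agree.

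We check the criterion for $q$; the argument for $p$ is the same. Condition (K1) is the Leibniz rule for $e\in\Gamma_c^\infty(Z,\cS_q)$. Condition (K2) follows from \eqref{eq:basic} for $D$ and G\r{a}rding's inequality. For (K3) write
\[
\{S,D\}=2S^2+\{P_q,D-S\}+\{W,D-S\}.
\]
The last term is bounded by \eqref{eq:domination}. Since $P_q$ anticommutes with $c(\eta_a^q)$, the middle term is $i\sum c(\eta_a^q)[\nabla^\E_{\eta_a},P_q]$. This is a vertical operator of order at most one with coefficients smooth on $\bar Z$, so its form is bounded by $\|P_q\psi\|^2+C\|\psi\|^2$. Together with \eqref{eq:basic} for $S$ we obtain
\begin{equation}\label{eq:positivity}
\langle\psi,\{S,D\}\psi\rangle\ge\|P_q\psi\|^2+\|W\psi\|^2-C\|\psi\|^2
\end{equation}
on the core $\Gamma_c^\infty(Z,\cS)$. By (K2), the lower bound $-C\|\psi\|^2$ extends to $\dom D$.
\end{proof}

We now compare $D$ with $D_X$ through the $C(X)$-linear isometry $V\psi=v\otimes\psi$. Define a section $\omega$ of $p^*T^*X$ by
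\begin{equation}\label{eq:continuity}
\rho\,\omega(\xi)=\xi\rho+\dv_y(\rho A\xi),
\end{equation}
where $\xi$ differentiates in $x$ and $\dv_y$ is the divergence on $Y$.

\begin{proposition}\label{prop:defect}
For an admissible datum we have $\nabla^\F v=\frac12\omega v$. With respect to $\ran V\oplus(\ran V)^\perp$,
\[
D=(D_X\oplus D')+\kappa,\qquad\|\kappa\|^2=\tfrac14\sup_x\int|\omega|^2\rho\,dy,
\]
where $D'$ is self-adjoint and $\kappa$ is self-adjoint and commutes with $C(X)$.
\end{proposition}

\begin{proof}
The Lie derivative of $e^{-2\varphi}\operatorname{vol}_{\V_p}=\rho\,dy$ along $\xi^p$ gives $-2\xi^p\varphi+\dv_p\xi^p=\omega(\xi)$, which is the first claim. For smooth $\psi$ we have $V\psi\in\dom D$, because $v/b\in L^2$. As $Tv=0$,
\[
\kappa_0\psi:=DV\psi-VD_X\psi=\tfrac i2\,v\otimes c(\omega)\psi .
\]
The operator $\kappa_0$ is $C(X)$-linear and has the stated norm, which is finite since $\omega=O(b^{-1})$. Integrating \eqref{eq:continuity} gives $\int\omega\rho\,dy=0$, so $V^*\kappa_0=0$. Thus $\kappa=\kappa_0V^*+V\kappa_0^*$ has the same norm, and $(D-\kappa)V=VD_X$ on $\dom D_X$. Both operators are self-adjoint, so $V$ intertwines their resolvents and $\ran V$ reduces $D-\kappa$.
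\end{proof}

\subsection{Weights with parallel ground state}

To split off $D_X$ exactly we have to solve $\omega=0$ under the constraint $\|A\|<1$. The next result does so without any assumption on curvature.

\begin{proposition}\label{prop:weight}
Let $f:X\to Y$ be $1$-Lipschitz, let $M\subset Y$ be a compact smooth domain whose interior contains $f(X)$, and let $\eps>0$. There is an admissible datum with $\bar Z=X\times M$ such that $\omega=0$ and $\int d(f(x),y)^2\rho(x,y)\,dy\le\eps^2$ for all $x$.
\end{proposition}

\begin{proof}
We first solve the problem for the inclusion of a compact neighbourhood $M'\subset\operatorname{int}M$ of $f(X)$. Assume that $m\geq2$. For $w\in M'$ write $y=\exp_wu$ and $r=|u|$. Let $\Pi$ be radial parallel transport and $j$ the Jacobian of $\exp_w$. Split the tangent bundle of $TY$ into horizontal and vertical parts by the Levi-Civita connection. The Jacobi equation gives, for small $r$,
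\begin{equation}\label{eq:jacobi}
|d\exp(\xi^{\rm hor}+\eta^{\rm ver})-\Pi(\xi+\eta)|\le C_0r^2(|\xi|+|\eta|).
\end{equation}
Put $\alpha=m-\frac32$ and $\gamma=\alpha/(m-1)<1$. Choose $r_0$ below the injectivity radius on $M'$ and below $d(M',\partial M)$, such that \eqref{eq:jacobi} holds for $r\le r_0$ and $3C_0r_0^2\le(1-\gamma)/2$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,r_0)$.

For small $\ell$ let $a_0(r)\le C\ell^{-m}$ be a smooth radial probability density on $\R^m$ supported in $r\le\ell$. Define
\[
a(r)=\chi(r)(\ell^2+r^2)^{-\alpha/2},\qquad g(r)=-\frac{r\,a'(r)}{m-1}.
\]
Then $|g|\le\gamma a+C_1$, and both $C_1$ and $\int a\,du$ are bounded independently of $\ell$. For $\xi\in T_wY$ let $\xi^\perp$ be its component orthogonal to $u$. The vector field $g\xi^\perp-a\xi$ on $T_wY$ is smooth and compactly supported. It is divergence free, because
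\[
\dv(g\xi^\perp)=-(m-1)\,g\,\frac{\langle\xi,u\rangle}{r^2}=a'\,\frac{\langle\xi,u\rangle}r=\dv(a\xi).
\]
Let $\rho_0$ be a weight of order $8$ on $M$. With $\delta=\ell^{1/4}$ and a constant $L$ to be chosen, set
\[
\tilde\rho=\frac{a_0+\delta a}j+\delta L\rho_0(y),\qquad
J\xi=\frac1j\,d\exp\Big((a_0+\delta a)\xi^{\rm hor}+\delta(g\xi^\perp-a\xi)^{\rm ver}\Big),
\]
where the terms involving $j$ are extended by zero outside $r<r_0$. Parallel transport preserves radial densities, and the vertical term is divergence free. So for $h\in C^\infty(Y)$ the derivative of $w\mapsto\int h\tilde\rho\,dy$ along $\xi$ is $\int dh(J\xi)\,dy$. This means that
\[
\xi\tilde\rho+\dv_y(J\xi)=0.
\]

For $|\xi|=1$ and $r\le r_0$, \eqref{eq:jacobi} gives $j|J\xi|\le a_0+\delta|g|+C_0r^2(a_0+2\delta a+\delta|g|)$. Therefore
\[
j\,(\tilde\rho-|J\xi|)\ge\Big(\frac{1-\gamma}2\,\delta a-C_0r^2a_0\Big)+\delta\,(Lj\rho_0-2C_1).
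\]
Choose $L$, independent of $\ell$, so that the second bracket is positive for $r\le r_0$. On the support of $a_0$ we have $r^2a_0\le C\ell^{2-m}$ and $\delta a\ge c\,\ell^{7/4-m}$, so the first bracket is non-negative for small $\ell$. Hence $\tilde A=J/\tilde\rho$ has norm less than $1$, and it vanishes near $\partial M$. The mass of $\tilde\rho$ is $1+\delta\int a\,du+\delta L$, which is independent of $w$; we divide by it. The second moment of $\tilde\rho$ about $w$ is $O(\ell^2+\delta)$, and we fix $\ell$ so that it is at most $\eps^2/4$. If $m=1$ then $C_0=0$, and the same construction works with $a=g=0$.

By compactness, $\max\|\tilde A\|<1$. Now $f$ is a uniform limit of smooth maps with Lipschitz constants at most $1+o(1)$. (Embed $Y$ isometrically in a Euclidean space, mollify in almost isometric charts of $X$, patch with a partition of unity, and project back to $Y$.) Choose such a map $f_1:X\to M'$ within $\eps/2$ of $f$ and with $\max\|\tilde A\|\cdot\max\|df_1\|<1$. Then $\rho(x,y)=\tilde\rho(f_1(x),y)$ and $A(x,y)=\tilde A(f_1(x),y)\,df_1$ satisfy $\omega=0$ and the moment bound. The datum is admissible because $N=8$ and $A=0$ near the boundary.
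\end{proof}

\subsection{Removing the excess kernel}

The operator $T$ obtained from Proposition \ref{prop:weight} need not be an index cycle, and $S$ need not represent $f_!$. We correct both by adding further data and coupling them, in a way that respects the two product structures.

Consider finitely many admissible data $(Z_i,A,\rho_i)$, using restrictions of the same $A$. We may replace a summand $\Lambda$ by $\Lambda\otimes\C^{n_+|n_-}$, which multiplies its classes by $n_+-n_-$. Form the direct sums of the resulting modules and operators. A \emph{coupling} is an odd self-adjoint matrix of bundle maps between these summands of the form
\begin{equation}\label{eq:coupling}
K=w_0+\sum_kc(e_k)\,w(e_k).
\end{equation}
Here $(e_k)$ is an orthonormal frame of $\V_p$, the map $w$ is linear, $w_0$ and $w(e_k)$ graded commute with $c(\V_p)$, and their $(i,j)$ entries are smooth with compact support in $Z_i\cap Z_j$.

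\begin{lemma}\label{lem:coupling}
Propositions \ref{prop:cycles} and \ref{prop:product} remain true for $D+K$ and $T+K$, with the same $\nabla^\F$ and with bounded perturbations of $S$ and $\nabla^\E$. In particular $[S]$ is unchanged.
\end{lemma}

\begin{proof}
We may replace $w_0$ and $w$ by their self-adjoint parts. Extend $w$ by zero on $\cH_p$. These maps graded commute with all of $c(TZ)$, so they act on $\cS_q$. Evaluate \eqref{eq:coupling} in a frame adapted to $\V_q\oplus\cH_q$. Add to $S$ the sum $K_q$ of $w_0$ and the vertical terms, and add $-iw(\eta^q)$ to $\nabla^\E_\eta$. The connection stays metric and the product becomes $D+K$.

Only (K3) is not automatic under bounded perturbations. As $K_q$ anticommutes with $c(\cH_q)$, the anticommutator $\{S,D\}$ changes by a compactly supported vertical operator of order at most one. This is absorbed by \eqref{eq:positivity}. The same argument applies to $p$.
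\end{proof}

\begin{proposition}\label{prop:stabilize}
Let $(Z_0,A,\rho)$ be admissible, where $\bar Z_0=X\times M$ with $M$ connected, and let $v$ be its ground state. Let $f:X\to\operatorname{int}M$ be continuous. There are further admissible data inside $Z_0$, and a coupling $K$ with $Kv=0$, such that the coupled operator $T$ is an index cycle with kernel spanned by $v$, and the coupled operator $S$ represents $f_!$.
\end{proposition}

\begin{proof}
Let $\nu$ be the integer of Proposition \ref{prop:class} for $Z_0$. Let $Z_1\subset Z_0$ be a thin tube around a smooth map homotopic to $f$, with a weight of large order. Put $\G=v^\perp\subset\F_0\oplus\F_1$. The restriction $T_\G$ of $T_0\oplus T_1$ has family index $\nu+1-1=\nu$ in $K^0(X)$.

We first make $T_\G$ invertible by a finite rank stabilization, as in \cite{AS}. Choose odd elements $s_1,\dots,s_{n_+}\in\G$ such that
\[
\G^+\oplus C(X)^{n_+}\to\G^-,\qquad(\psi,z)\mapsto T_\G\psi+\sum z_ks_k,
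\]
is onto in every fibre. Its kernel is a vector bundle $\K$ of class $\nu+n_+$. After adding zeros to the list of the $s_k$, we may assume that $\K$ is trivial of rank $n_-=\nu+n_+$.

Consider the orthogonal projection that deletes the $0$-form component in $\F_0$. It is fibrewise injective on $\K$. Indeed, an element of its kernel is a $0$-form $\psi\perp v$ with $T_0\psi=d_\varphi\psi=0$, and this forces $\psi=0$ because $M$ is connected. Inner products with a frame of the image of $\K$ therefore give a map $\G^+\oplus C(X)^{n_+}\to C(X)^{n_-}$ that is an isomorphism on $\K$. The two maps and their adjoints form an invertible odd self-adjoint operator
\[
\hat T=\begin{pmatrix}T_\G&s\\ s^*&H\end{pmatrix}\quad\text{on }\G\oplus C(X)^{n_+|n_-},
\]
in which the columns of $s$ have no $0$-form component in $\F_0$.

The interior of $M$ has an open subset of full measure that is diffeomorphic to $\R^m$, for instance the complement of a cut locus for a complete metric. Invertibility is an open condition. So we may assume that $H$ is smooth, and that the $\F_i$-components of $s$ are smooth with compact support in $Z_i\cap Z_2$, where $\bar Z_2=X\times B$ for a smooth closed ball $B\subset\operatorname{int}M$. Give $Z_2$ the weight with $\rho_2\,dy$ proportional to $(1-|u|^2)^Ndu$. In Lemma \ref{lem:gap} the quantities $L$, $\sigma$ and $Q$ do not depend on $N$. For large $N$, then, $T_2$ is an index cycle with ground state $v_2=e^{-\varphi_2}$. We add the summand $\F_2\otimes\C^{n_+|n_-}$.

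Next we realize $s$ by a map $K_0$ of the form \eqref{eq:coupling} with $K_0(v_2\otimes z)=sz$. Write $e^{\varphi_2}sz=(s^0z,s^1z)$. The bundle $\Lambda$ is a free $\Cl(\V_p)$-module on the generator $1$. Hence a homogeneous map that graded commutes with $c(\V_p)$ can be prescribed freely on $1\otimes\C^{n_+|n_-}$. For the component of $K_0$ in $\F_1$ we take the odd such map with $1\otimes z\mapsto s^1z$. For the component in $\F_0$, let $w'(U)$ be the even such map with
\[
w'(U)(1\otimes z)=\sum_{j\ge1}\frac1j\,\ext(U)^*(s^0z)_j,
\]
where $j$ is the form degree, and take $\sum_k\ext(e_k)w'(e_k)$. This sends $1\otimes z$ to $s^0z$, and it has the form \eqref{eq:coupling} because $\ext=\frac12(\hat c+ic)$. Its range lies in positive degrees, so $K_0^*v=0$.

Choose a real $\chi\in C_c^\infty(\operatorname{int}B)$ with $\int\chi\rho_2\,dy=1$, and put
\[
K=t(K_0+K_0^*)+t^2\chi\otimes H .
\]
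This is a coupling with $Kv=0$. The complement of $v$ is now
\[
\G\oplus\big(v_2\otimes C(X)^{n_+|n_-}\big)\oplus\big(v_2^\perp\otimes\C^{n_+|n_-}\big).
\]
Multiplying the coupled operator on both sides by $\operatorname{diag}(1,t^{-1},1)$ gives $\hat T\oplus(T_2|_{v_2^\perp}\otimes1)$ plus a bounded operator of norm $O(t)$. So for small $t>0$ we have an index cycle. Finally, Proposition \ref{prop:class} and Lemma \ref{lem:coupling} give
\[
[S]=\nu\,[X]\boxtimes\beta+f_!+(n_+-n_-)\,[X]\boxtimes\beta=f_!.\qedhere
\]
\end{proof}

\section{Factorization of the Dirac operator}

\begin{definition}\label{def:fact}
Let $f:X\to Y$ be continuous. A \emph{factorization of $D_X$ in the class $f_!$} consists of an unbounded Kasparov cycle $(\E,S)$ representing $f_!$ and an index cycle $(\F,T,v)$, both with metric connections, and an even $C(X)$-linear unitary equivalence
\[
D:=S\times_\nabla D_Y\;\cong\;T\times_\nabla D_X .
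\]
We require $D$ to be an unbounded Kasparov cycle that satisfies \textup{(K1)--(K3)} for both products. Put $V\psi=v\otimes\psi$, and let functions on $Y$ act on $\E\otimes_{C_0(Y)}L^2(\Sigma_Y)$ through the second factor. The factorization
\begin{itemize}
\item is \emph{exact} if $DV=VD_X$ on $\dom D_X$, so that $D\cong D_X\oplus D'$;
\item is \emph{$\eps$-close to $f$} if $\|hV-V(h\circ f)\|\le\eps\|[D_Y,h]\|$ for all real $h\in C_c^\infty(Y)$;
\item has \emph{width at most $\eps$} if $d(f(x),y)\le\eps$ on the support of the $C_0(X\times Y)$-module $\E$.
\end{itemize}
\end{definition}

A factorization of width at most $\eps$ is $\eps$-close to $f$.

\subsection{Compression to the summand \texorpdfstring{$D_X$}{DX}}

Our necessary conditions use much less than Definition \ref{def:fact}. Let $\E$ be any graded Hilbert $C(X)$-$C_0(Y)$ bimodule. Bounded continuous sections of $\Cl(TY)$ act on $\E\otimes_{C_0(Y)}L^2(\Sigma_Y)$ through the second factor. A \emph{realization} of $D_X$ consists of
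\begin{itemize}
\item a self-adjoint operator $D$ on this space such that every $h\in C_c^\infty(Y)$ preserves $\dom D$ and satisfies $[D,h]=ic(dh)$;
\item an even $C(X)$-linear isometry $V$ from $L^2(\Sigma_X)$ into this space with $DV=VD_X$ on $\dom D_X$.
\end{itemize}
Every self-adjoint product $S\times_\nabla D_Y$ has the first property, so an exact factorization is a realization. Closeness and width are defined as before.

\begin{lemma}\label{lem:compress}
For a realization there are probability measures $\mu_x$ on $Y$ such that $V^*hV$ is multiplication by $\Phi(h)(x)=\int h\,d\mu_x$. The $Y$-marginal of $\mu=\mu_x\,dx$ is absolutely continuous. For real $F\in C_c^\infty(X\times Y)$, the function $\Phi(F)(x)=\int F(x,\cdot)\,d\mu_x$ is Lipschitz and
\begin{equation}\label{eq:gradient}
|d\Phi(F)-\Phi(d_xF)|\le\Phi(|d_yF|)\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
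The operators $V^*hV$ and $V^*c(dh)V$ commute with $C(X)$, so they are bounded measurable endomorphisms of $\Sigma_X$. Moreover $[D_X,V^*hV]=iV^*c(dh)V$. Taking the commutator with $a\in C^\infty(X)$ shows that $V^*hV$ commutes with $c(da)$. It is therefore a scalar function $\Phi(h)$. The map $\Phi$ is positive and $C_0(Y)$ acts non-degenerately, which gives the measures $\mu_x$. The spectral measures of $C_0(Y)$ are absolutely continuous for elementary tensors, and hence for all vectors. This gives the claim on the marginal.

We have $c(d\Phi(h))=V^*c(dh)V$ as distributions, and $\pm c(dh)\le|dh|$ for real $h$. Thus $|d\Phi(h)|\le\Phi(|dh|)$. Outside a null set this holds simultaneously for all $h$ in a given finite-dimensional space. This proves \eqref{eq:gradient} for finite sums $\sum a_k(x)h_k(y)$, and the general case follows by $C^1$-approximation.
\end{proof}

\begin{remark}
If $n<m$, the summand $D'$ cannot be absent. For if $V$ were unitary, $\Phi$ would be multiplicative and $\mu_x=\delta_{g(x)}$, with every $h\circ g$ Lipschitz up to a null set. The $Y$-marginal of $\mu$ would then be singular.
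\end{remark}

\subsection{Exact factorization}

\begin{theorem}\label{thm:exact}
Let $X$ be a closed and $Y$ a complete connected Riemannian spin$^c$ manifold. For a continuous map $f:X\to Y$ the following are equivalent.
\begin{enumerate}
\item The map $f$ is $1$-Lipschitz.
\item For every $\eps>0$ and every neighbourhood $O$ of $f(X)$ there is an exact factorization
\[
S\times_\nabla D_Y\;\cong\;T\times_\nabla D_X\;\cong\;D_X\oplus D'
\]
in the class $f_!$ which is $\eps$-close to $f$ and supported in $X\times O$.
\item For every $\eps>0$ there is a realization of $D_X$ which is $\eps$-close to $f$.
\end{enumerate}
In particular, \textup{(2)} holds for every Riemannian immersion.
\end{theorem}

\begin{proof}
Assume (1), and choose a connected compact smooth domain $M\subset O$ whose interior contains $f(X)$. Take the datum of Proposition \ref{prop:weight} and complete it by Proposition \ref{prop:stabilize}. By Proposition \ref{prop:product} and Lemma \ref{lem:coupling} this is a factorization in the class $f_!$. It is exact by Proposition \ref{prop:defect}, since $\omega=0$ and $Kv=0$. Also
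\[
\|hV-V(h\circ f)\|^2=\sup_x\int|h(y)-h(f(x))|^2\rho\,dy\le\eps^2\|dh\|_\infty^2 .
\]
This proves (2), and (2) implies (3).

Assume (3). By Lemma \ref{lem:compress}, $\Phi(h)$ is $\|dh\|_\infty$-Lipschitz, and it lies within $\eps\|dh\|_\infty$ of $h\circ f$. So $h\circ f$ is $\|dh\|_\infty$-Lipschitz for all real $h\in C_c^\infty(Y)$. Since $d(y,y')=\sup\{h(y)-h(y'):\|dh\|_\infty\le1\}$, this gives (1).
\end{proof}

\subsection{Cycles supported near the graph}

\begin{theorem}\label{thm:local}
Let $\imath:X\to Y$ be a Riemannian immersion and let $\eps>0$. There is a factorization in the class $\imath_!$, of width at most $\eps$, whose index cycle has gap at least $1/\eps$, such that
\[
S\times_\nabla D_Y\;\cong\;T\times_\nabla D_X\;\cong\;(D_X\oplus D')+\kappa .
\]
Here $\kappa$ commutes with $C(X)$ and $\|\kappa\|\le\eps$. If $Y=\R^m$ one can take $\kappa=0$.
\end{theorem}

\begin{proof}
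Let $Z$ be the tube of radius $\ell$ around $\imath$, with $N=12$. Write $y=\exp_{\imath(x)}u$ and $\hat u=u/r$, and let $\Pi$ be radial parallel transport. Put
\[
A=s\,\Pi\,d\imath,\qquad s=\sqrt{1-\theta^2},\qquad\theta=\ell^{3/5}.
\]
We have $dr=(-d\imath^*\hat u,\Pi\hat u)$. With $t=|d\imath^*\hat u|^2\le1$ this gives $|d_\V r|^2=1-s^2t$ and
\[
|dr|^2=|d_\V r|^2+(1-s)^2t\le2|d_\V r|^2 .
\]
The inequality holds for every $s\in[0,1)$, and $12\ge8\sqrt2$, so the datum is admissible. It represents $\imath_!$ by Proposition \ref{prop:class}.

The derivative of $\Pi$ is the integral of the curvature $R^Y$ against the Jacobi field with the given end values. Up to a sign convention,
\begin{equation}\label{eq:Pi}
\Pi^{-1}\nabla_{(\xi,\eta)}\Pi=\tfrac12R^Y(u,\,d\imath\,\xi+\Pi^{-1}\eta)+O(\ell^2).
\end{equation}

We first estimate $\kappa$. We have $\omega(\xi)=\xi\log\rho'+12\,b^{-1}\xi^pb+\dv_y(A\xi)$. For unit $\xi$, the identity $\xi^pr=(s-1)\langle d\imath\,\xi,\hat u\rangle$ gives $|\xi^pb|\le2\theta^2/\ell$, and \eqref{eq:Pi} gives $\dv_y(A\xi)=O(\ell)$. The first term is constant on fibres, and it subtracts the mean of the other two because $\int\omega\rho\,dy=0$. Since $\int b^{-2}\rho\,dy$ is bounded, Proposition \ref{prop:defect} yields
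\[
\|\kappa\|\le C(\theta^2/\ell+\ell)=O(\ell^{1/5}).
\]

Next we estimate $Q$. Use $\Pi\,d\imath$ to view $T_xX$ as a subspace of $T_yY$. In the metric of $\V_p$, unit tangent vectors of $X$ have length $1/\theta$ and unit normal vectors have length $1$. Insert $\nabla A=s\,\Pi\,\nabla d\imath+s\,(\nabla\Pi)d\imath$ in \eqref{eq:tau}. The first term contributes
\[
2s\sum_{i,j}A\xi_i\wedge A\xi_j\wedge\Pi\,\nabla d\imath(\xi_i,\xi_j),
\]
which vanishes because the second fundamental form is symmetric. By \eqref{eq:Pi}, the second term contributes $O(\ell)$ in the metric of $Y$. Its component in $\Lambda^3TX$ is, up to $O(\ell^2)$, a multiple of $\sum\langle R^Y(u,\xi_i)\xi_j,\xi_k\rangle\,\xi_i\wedge\xi_j\wedge\xi_k$, which vanishes by the first Bianchi identity. Hence
\[
\|Q\|\le C(\ell\theta^{-2}+\ell^2\theta^{-3})=O(\ell^{-1/5}).
\]
In the coordinate $u/\ell$, by \eqref{eq:jacobi}, the fibre metric lies within a factor $1+O(\ell^2/\theta)$ of a constant metric that is at most $(\ell/\theta)^2$ times the Euclidean one. So Lemma \ref{lem:gap} applies with $L=2$ and $\sigma=\theta/\ell=\ell^{-2/5}$. For small $\ell$, $T$ is an index cycle with gap at least $c\,\ell^{-2/5}$. With Proposition \ref{prop:product} this proves the first assertion.

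If $Y=\R^m$, keep $A=s\,d\imath$ but take the tube around the homotopic map $s\imath$. Then $\rho$ is a function of $y-s\imath(x)$, so $\omega=0$. Admissibility follows from the computation above, applied to $s\imath$. We have $\tau=0$, and the gap is estimated as before. The width is at most $\ell+(1-s)\max|\imath|$, which tends to zero.
\end{proof}

\subsection{An obstruction in negative curvature}

We finish by showing that Theorems \ref{thm:exact} and \ref{thm:local} cannot be merged.

\begin{theorem}\label{thm:nogo}
Let $\imath:X\to Y$ be a minimal Riemannian immersion with $2\le n<m$, and suppose that $Y$ has negative sectional curvature at the points of $\imath(X)$. Then there are $r_0,\eps_0,\lambda_0>0$ with the following properties.
\begin{enumerate}
\item No realization of $D_X$ has width at most $r_0$.
\item If a realization is $\eps_0$-close to $\imath$ and $|D|\ge\lambda$ on $(\ran V)^\perp$, then $\lambda\le\lambda_0$.
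\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=d(\imath(x),y)$. Choose $r_0$ such that $2r_0$ is below the injectivity radius along $\imath(X)$, and the curvature is at most $-k^2<0$ within distance $2r_0$ of $\imath(X)$. The constants below do not depend on the realization. Let $\chi$ be smooth, equal to $1$ on $[0,r_0]$ and supported in $[0,2r_0)$. Consider
\[
G(x,y)=\chi(r)\grad_x(r^2/2)=-\chi(r)\,d\imath^*\exp_{\imath(x)}^{-1}y\in T_xX .
\]
Then $\Phi(G)$ is a Lipschitz vector field on $X$. Applying \eqref{eq:gradient} to its components in local orthonormal frames gives
\[
0=\int_X\dv\Phi(G)\,dx\ge\int\big(\dv_xG-n\|d_yG\|\big)\,d\mu .
\]
For $r\le r_0$, Rauch's comparison theorem gives $\|d_yG\|\le1$. By minimality, $\dv_xG$ is there the trace over $TX$ of the Hessian of $\frac12d(\cdot,y)^2$. Hessian comparison bounds it below by $n+(n-1)(kr\coth kr-1)\ge n+cr^2$. Elsewhere the integrand is bounded. Hence
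\begin{equation}\label{eq:leak}
\int_{r\le r_0}r^2\,d\mu\le C\,\mu(r>r_0).
\end{equation}
If $\mu(r>r_0)=0$, then $\mu$ is carried by the graph of $\imath$. Its $Y$-marginal is then carried by the null set $\imath(X)$, contrary to Lemma \ref{lem:compress}. So $\mu(r>r_0)>0$, which proves (1).

For (2) we may assume $\lambda>0$. Choose finitely many smooth spinors $\psi_j$, supported in balls $O_j$ of radius $r_0/8$ about points $x_j$, with $\sum|\psi_j|^2\ge1$. Choose smooth $h_j:Y\to[0,1]$ that vanish within $r_0/2$ of $\imath(x_j)$ and equal $1$ beyond distance $3r_0/4$. For $x\in O_j$ we have $h_j=0$ where $r\le r_0/4$, and $h_j=1$ where $r>r_0$.

Apply closeness to a bump function that equals $1$ on $\imath(O_j)$ and vanishes wherever $h_j\ne0$. For small $\eps_0$ this gives $\mu_x(h_j\ne0)\le\frac12$ for almost all $x\in O_j$. By the Cauchy--Schwarz inequality, $\Phi(h_j)^2\le\frac12\Phi(h_j^2)$ on $O_j$. Therefore
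\[
\|(1-VV^*)h_jV\psi_j\|^2=\int\big(\Phi(h_j^2)-\Phi(h_j)^2\big)|\psi_j|^2dx\ge\tfrac12\int\mu_x(r>r_0)\,|\psi_j|^2dx .
\]
On the other hand $VV^*$ commutes with $D$, so
\[
\lambda\|(1-VV^*)h_jV\psi_j\|\le\|Dh_jV\psi_j\|=\|ic(dh_j)V\psi_j+h_jVD_X\psi_j\|\le C\mu(r>r_0/4)^{1/2}.
\]
Summing over $j$ and using \eqref{eq:leak}, we obtain $\lambda^2\mu(r>r_0)\le C\mu(r>r_0/4)\le C'\mu(r>r_0)$. As $\mu(r>r_0)>0$, this bounds $\lambda$.
\end{proof}

The hypotheses hold, for example, for a closed hyperbolic surface $(X,g)$ embedded as $X\times\{0\}$ in $X\times\R$ with the hyperbolic metric $\cosh^2(s)\,g+ds^2$. So the obstruction already occurs in the codimension one setting of \cite{SV2}.

\appendix
\section{Odd dimensions}\label{app}

If $n$ is odd we use the left-doubling of \cite[Appendix A]{SV1}. Thus $\Sigma_X$ is twice the usual spinor bundle. It is graded, and it carries a parallel action of $C_X=\Cl_1$ that graded commutes with Clifford multiplication. For even $n$ put $C_X=\C$. In both cases $\End\Sigma_X=\Cl(TX)\otimes C_X$. We treat $Y$ in the same way, so that
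\[
f_!\in KK\big(C(X)\otimes C_X,\,C_0(Y)\otimes C_Y\big).
\]

The bundle $\cS_q$ is a right $C_Y$-module by composition, with $C_Y$-valued inner product $\phi^*\phi'$. Evaluation identifies $\cS_q\otimes_{C_Y}q^*\Sigma_Y$ with $\cS$, as one checks on irreducible graded Clifford modules. So $\E$ is a Hilbert $C_0(Y)\otimes C_Y$-module, and tensor products with $L^2(\Sigma_Y)$ are taken over this algebra. The groups $K(Z)$ and $K(Y)$ in Proposition \ref{prop:class} are taken in degree $m$. The module $\F$ remains a $C(X)$-module.

The algebra $C_X$ acts on $\cS$ and on $\E$, and all operators that we constructed graded commute with it. Accordingly, $C(X)$-linearity of unitaries and isometries means $C(X)\otimes C_X$-linearity. In Lemma \ref{lem:compress} the even endomorphism $V^*hV$ then commutes with both $\Cl(TX)$ and $C_X$, so it is again scalar. With these conventions all statements and proofs hold as written.

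\end{document}
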